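\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{The structure of fixed point free distal flows on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a continuous distal flow without fixed points on a closed connected orientable $3$-manifold $M$. Then $\phi$ is minimal, or it has the orbits of a circle action, or finitely many invariant tori cut it into suspensions of distal surface homeomorphisms. Such a flow exists if and only if $M$ is a graph manifold. It has $0$, $2$ or infinitely many closed orbits, and $0$ is possible exactly when $M$ is a torus bundle with monodromy of trace at least $2$. In particular, the Seifert conjecture holds for distal flows.
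\end{abstract}

\maketitle

\section{Introduction}

The absence of fixed points alone puts little restriction on a flow in dimension three. The Seifert conjecture asserted that every such flow on the sphere $\Sp^3$ has a closed orbit. It was disproved by Schweitzer \cite{Sch74} in class $C^1$, by K.~Kuperberg \cite{KK94} in class $C^\infty$, and by G.~Kuperberg \cite{GK96} for volume preserving $C^1$ flows. These constructions work on every closed $3$-manifold.
\medskip

The picture changes when all orbits are strongly recurrent. Weaver \cite{We72} proved that an orientation preserving surface homeomorphism which is pointwise periodic on a continuum has finite order there. Epstein \cite{Ep72} showed that a flow on a compact $3$-manifold all of whose orbits are circles comes from a circle action; this fails in higher dimensions \cite{Su76, EV78}. Carri\`ere \cite{Ca84} classified Riemannian flows on closed $3$-manifolds. Mason \cite{Ma73} and Yokoyama \cite{Yo12} studied, respectively, sphere homeomorphisms and $3$-dimensional flows whose orbit closures vary continuously. In a different direction, Fomenko and Zieschang \cite{FZ87} showed that the energy levels of Bott integrable Hamiltonian systems with two degrees of freedom are graph manifolds.
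\medskip

A flow or a homeomorphism is {\it distal} if any two distinct points stay a positive distance apart for all time. Minimal distal systems are described by the theorems of Furstenberg \cite{Fu63} and Rees \cite{Rees77}, and Furstenberg deduced that a distal flow on $\Sp^3$ is not minimal. These theorems do not say how the minimal sets of a nonminimal distal system fit together, and twist maps show that they need not vary continuously. Shi, Xu, and Yu \cite{SXY} answered this question for boundary components preserving distal homeomorphisms of the annulus without periodic points: the annulus decomposes continuously into invariant circles with a common rotation number.
\medskip

Here we answer it for all fixed point free distal flows on closed orientable $3$-manifolds. We assume no smoothness and no global cross-section, and closed orbits are allowed. Throughout, $M$ is a closed connected orientable $3$-manifold. An {\it irrational torus} is a minimal set conjugate to an irrational linear flow on the $2$-torus. An invariant set has {\it bounded period} if it consists of closed orbits whose least periods are bounded.

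\begin{thm}\label{main}
Let $\phi$ be a continuous distal flow on $M$ without fixed points. Then exactly one of the following holds.
\begin{enumerate}
\item $\phi$ is minimal.
\item The orbits of $\phi$ are those of a continuous circle action.
\item $M$ has an upper semi-continuous decomposition into proper invariant continua, each of which is an irrational torus, a minimal solenoid, or a set of bounded period. Each has arbitrarily small invariant neighborhoods bounded by finitely many irrational tori. Moreover, finitely many irrational tori cut $M$ into pieces on each of which $\phi$ is, up to a time change, the suspension of a distal homeomorphism of a compact surface.
\end{enumerate}
\end{thm}

Recall that $M$ is a {\it graph manifold} if it can be cut along disjoint tori, not necessarily incompressible, into Seifert fibered pieces.

\begin{thm}\label{graph}
$M$ carries a continuous distal flow without fixed points if and only if it is a graph manifold, and then it carries a smooth one. In particular, every distal flow on a closed hyperbolic $M$ has a fixed point.
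\end{thm}

\begin{thm}\label{seifert}
A continuous distal flow on $M$ without fixed points has $0$, $2$ or infinitely many closed orbits.
\begin{enumerate}
\item If it has exactly two, then $M$ is a union of two solid tori along their boundaries.
\item If it has none, then $M$ is a torus bundle over the circle whose monodromy has trace at least $2$. Either the flow is minimal, or its minimal sets form a continuous decomposition of $M$ into irrational tori, which are isotopic to the fiber and have a common asymptotic direction.
\end{enumerate}
Every torus bundle as in {\rm (2)} carries a smooth distal flow without fixed points or closed orbits.
\end{thm}

Thus every fixed point free distal flow on $\Sp^3$ has at least two closed orbits. A flow all of whose orbits are circles is distal, so Theorem \ref{main} contains Epstein's theorem for closed orientable manifolds. The decomposition in \cite{SXY} follows from Theorem \ref{seifert} by doubling the annulus and suspending. Fixed points must be excluded in Theorem \ref{graph}, since there are nontrivial distal flows supported in a solid torus.
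\medskip

The main step is to show that an invariant continuum containing only countably many irrational tori is a minimal set or has bounded period. Section 2 collects the tools. In Section 3 we show that continua in a surface cannot be permuted like an adding machine by a distal map, and we list the minimal sets of $\phi$. Section 4 extends Weaver's theorem to continua which may contain adding machines and countably many minimal circles. Section 5 treats continua of bounded period, and Section 6 completes the main step. Theorem \ref{main} is proved in Section 7, and the other two theorems in Section 8.

\section{Preliminaries}

We write $\T=\mathbb R/\mathbb Z$. Cohomology is \v Cech cohomology, with integer coefficients unless stated otherwise. We often use the boundary bumping theorem: each component of a proper closed subset $A$ of a continuum meets the frontier of $A$.

\subsection{Distal systems and adding machines}

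A {\it system} $(Z,h)$ is a homeomorphism $h$ of a compact metric space $Z$. A minimal equicontinuous system or flow is a rotation on a compact abelian group, and is uniquely ergodic. A zero-dimensional minimal equicontinuous system is either a periodic orbit or, if infinite, an {\it adding machine}. It has arbitrarily fine {\it cyclic partitions} into clopen sets $K_i$, $i\in\mathbb Z/n\mathbb Z$, with $h(K_i)=K_{i+1}$, and $h^n$ is minimal on each $K_i$. We use the following facts.
\begin{itemize}
\item[(D1)] A distal system or flow is a disjoint union of minimal sets, and its factors are distal \cite{A88}.
\item[(D2)] A factor map $Z\to Q$ of minimal distal systems or flows is open. If it is not injective, then it factors through a nontrivial isometric extension of $Q$ \cite{Fu63}. In particular, a nontrivial minimal distal flow has an {\it eigenfunction}, that is, a continuous map $\chi$ to $\T$ with $\chi(\phi_tx)=\chi(x)+ct$ for some $c>0$.
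\item[(D3)] Factor maps of minimal distal systems do not raise dimension \cite[\S 6]{Rees77}.
\item[(D4)] A zero-dimensional distal system is equicontinuous \cite[Corollary 1.9]{AGW07}. A minimal distal system on a one-dimensional continuum is a rotation on a circle or a solenoid \cite[\S\S 2.3--2.4]{SXY}.
\end{itemize}

We call a system {\it rotational} if every orbit closure is minimal and equicontinuous. Such a system is distal, and it has zero entropy by the variational principle. We call a rotational system {\it thin} if its minimal sets are zero-dimensional, except for countably many which are finite unions of circles. Both properties pass to subsystems, to powers, and to lifts to finite covering spaces.

\subsection{Stable minimal sets}

A minimal set $K\subset Z$ is {\it stable in $Z$} if it has arbitrarily small invariant neighborhoods in $Z$. The first part of the next lemma is close to \cite[Lemma 5.1]{SXY}.

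\begin{lem}\label{stable}
{\rm (1)} For a distal system or flow on $Z$, the points whose orbit closures are stable in $Z$ form a residual set.

{\rm (2)} Let $K$ be a zero-dimensional stable minimal set of a distal system $(Z,h)$, and let $\epsilon>0$. Then $K$ has a closed neighborhood in $Z$ of the form $O_0\sqcup\dots\sqcup O_{n-1}$, where the $O_i$ are closed, ${\rm diam}(O_i)<\epsilon$, and $h(O_i)=O_{i+1}$ for $i\in\mathbb Z/n\mathbb Z$.
\end{lem}

\begin{proof}
(1) The orbit closure of $x$ depends lower semi-continuously on $x$, and hence continuously at a residual set of points. Let $x$ be such a point and $V$ a neighborhood of its orbit closure $K$. The orbits of all points in some open set containing $x$ lie in $V$. Their union is open and invariant, and it contains $K$ by minimality.

(2) Take a fine cyclic partition $(K_i)$ of $K$. Choose small disjoint closed neighborhoods $V_i$ of the $K_i$ with $h(V_i)\cap V_j=\emptyset$ for $j\ne i+1$. Take a closed invariant neighborhood $O\subset\bigcup V_i$ of $K$, and let $O_i=O\cap V_i$.
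\end{proof}

\subsection{Mean winding numbers}

Let $\theta:Z\to\T$ and $u:Z\to\mathbb R$ be continuous, with $\theta\circ h-\theta=u\pmod 1$. Put $S_nu=\sum_{i=0}^{n-1}u\circ h^i$, and let $\bar u=\lim S_nu/n$ where this exists. On a rotational system it exists everywhere. Usually $u(z)$ will be the variation of $\theta$ along the track of $z$ under a homotopy from the identity to $h$. The argument for (1) below goes back to Sacker and Sell \cite{SS74} and Selgrade \cite{Se75}.

\begin{lem}\label{wind}
{\rm (1)} If $(Z,h)$ is rotational and $\alpha$ is not a value of $\bar u$, then $\{\bar u>\alpha\}$ and $\{\bar u<\alpha\}$ are clopen.

{\rm (2)} On a periodic orbit or an adding machine, $\bar u$ is rational. If $(Z,h)$ is thin, then $\bar u$ is constant on each component of $Z$.

{\rm (3)} For any system, $\bar u$ exists and is constant on each periodic continuum on which $\theta$ has a real lift.
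\end{lem}

\begin{proof}
(1) Subtract $\alpha$ from $u$, so that $\alpha=0$. By symmetry it suffices to show that $\{\bar u>0\}$ is closed. Suppose $y_j\to y$ and $\bar u(y_j)>0>\bar u(y)$. Let $n_j$ minimize $S_nu(y_j)$ over $n\ge0$. The minima tend to $-\infty$, so $n_j\to\infty$. A limit point $z$ of $h^{n_j}(y_j)$ satisfies $S_nu(z)\ge0$ and $S_nu(h^{-n}z)\le0$ for all $n\ge0$. Unique ergodicity of its orbit closure gives $\bar u(z)=0$, a contradiction.

(2) On such a set $\theta$ has a real lift. So $u$ is a coboundary plus a continuous integer valued function, and the latter is constant on the elements of a cyclic partition. Hence $\bar u$ is rational there. In the thin case $\bar u$ therefore takes countably many values, and (1) applies.

(3) If $h^n(C)=C$ and $\tilde\theta$ lifts $\theta|_C$, then $S_nu-(\tilde\theta\circ h^n-\tilde\theta)$ is a constant integer on $C$.
\end{proof}

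\subsection{Cross-sections}

Let $Y\subset M$ be compact and invariant under a flow $\phi$. We say that $Y$ {\it has a cross-section} if there are a continuous $\theta:Y\to\T$ and $T>0$ such that the variation $\Delta_T\theta(y)$ of $\theta$ along $\phi_{[0,T]}(y)$ is positive for all $y\in Y$. Following Schwartzman \cite{Sw57}, extend $\theta$ to a neighborhood of $Y$ and replace it by $\theta+\frac1T\int_0^T\Delta_t\theta\,dt$. The new function has a continuous positive derivative along the flow on an open set $U\supset Y$. An eigenfunction changes only by a constant on $Y$ in this process.

The set $\Sigma=\theta^{-1}(0)\cap U$ is a local section at each of its points, so it is a surface \cite{CO75}. It is oriented by $M$ and the flow. The first return map $h$ is an orientation preserving embedding of a neighborhood of $Y\cap\Sigma$ into $\Sigma$. The same $\Sigma$ serves for all compact invariant sets in $U$. If every component of $Y$ has a cross-section, then so does $Y$, because $Y$ splits into finitely many clopen sets each lying in such a $U$.

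\subsection{Homeomorphisms of surfaces}

A {\it surface system} $(Z,h)$ consists of a compact set $Z$ in an oriented surface $\Sigma$ and an orientation preserving embedding $h$ of a neighborhood of $Z$ into $\Sigma$ with $h(Z)=Z$. A system is {\it spherical} if it is conjugate to the restriction of an orientation preserving homeomorphism of $\Sp^2$ to an invariant set. An open subset of $\Sigma$ is {\it planar} if it embeds in $\Sp^2$. Subsurfaces are compact and connected, and distances on surfaces are Riemannian.

\begin{lem}\label{extend}
Let $(Z,h)$ be a surface system, and let $O_i\subset Z$, $i\in\mathbb Z/n\mathbb Z$, be compact sets with $h(O_i)=O_{i+1}$. Suppose there are subsurfaces $N_i\supset O_i$ in the domain of $h$ and planar open sets $U_i\supset N_i\cup h(N_{i-1})$. Then $(O_0,h^n)$ is spherical.
\end{lem}

\begin{proof}
Take orientation preserving embeddings $\iota_i:U_i\to\Sp^2$. By the Schoenflies theorem, $\iota_{i+1}h\iota_i^{-1}$ extends from $\iota_i(N_i)$ over the complementary disks to a homeomorphism of $\Sp^2$. Compose these $n$ extensions.
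\end{proof}

We also need the following facts.
\begin{itemize}
\item[(S1)] An orientation preserving homeomorphism of $\Sp^2$ has a fixed point in each invariant nonseparating proper subcontinuum \cite{CL51}. Such a continuum has arbitrarily small disk neighborhoods.
\item[(S2)] Let $P\subset\Sp^2$ be finite, with $|P|\ge3$. An orientation preserving mapping class of $(\Sp^2,P)$ of finite order is represented by a conformal rotation for some complex structure. A mapping class has finite order if it fixes each member of a finite filling family of isotopy classes of curves and arcs. See \cite{FM12}.
\item[(S3)] Let $S=\Sp^2$ and $3\le|P|<\infty$, or let $S$ be closed orientable of positive genus and $P=\emptyset$. Let $w$ be a loop in $S\setminus P$ which is not homotopic to a point or to a power of a loop around a puncture. Then there is a finite cover $S'\to S$, branched at most over $P$, in which a closed lift of a power of $w$ is nonzero in $H_1(S')$.
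\item[(S4)] Under a finite branched cover of closed surfaces, each component of the preimage of a continuum $X$ maps onto $X$. This holds because the cover is an open map.
\end{itemize}
Fact (S3) is clear for the torus. In the other cases, by Scott's theorem \cite{Sc78}, the primitive root of $w$ lifts, up to homotopy, to a simple nonperipheral curve in a finite cover of $S\setminus P$. If this curve separates, pass to a double cover which is trivial on the curve and nontrivial on both sides. Its lifts there do not separate.

\section{Nonexistence of an adding machine of continua in a surface}

From now on $\phi$ is a continuous distal flow on $M$ without fixed points. The first lemma uses the freeness of the top cohomology of an open set, as in the homological proof that solenoids do not embed in surfaces \cite{JWZ08}.

\begin{lem}\label{divide}
Let $g$ be an orientation preserving homeomorphism of an oriented surface $S$. Let $W\subset S$ be closed and invariant, and let $\pi:W\to Q$ be a continuous equivariant map to an adding machine. Let $e\in H^1_c(W)$ be fixed by a power of $g$. For clopen $I\subset Q$, let $e_I$ be the class equal to $e$ on $\pi^{-1}(I)$ and to $0$ elsewhere. Then $e_I$ lies in the image of $H^1_c(S)$.
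\end{lem}

\begin{proof}
Consider the exact sequence
$$H^1_c(S)\longrightarrow H^1_c(W)\overset{\delta}{\longrightarrow}H^2_c(S\setminus W).$$
The last group is free on the components of $S\setminus W$, and $g$ permutes this basis. Suppose a component $V$ has a nonzero coefficient in $\delta e_I$. The finite sum $\delta e_I$ is fixed by a power of $g$, so $V$ is periodic. Choose $s>0$ such that $g^s$ fixes $V$, $I$ and $e$.

Let $\nu(J)\in\mathbb Z$ be the coefficient of $V$ in $\delta e_J$. Then $\nu$ is finitely additive and $g^s$-invariant on clopen sets. Using fine cyclic partitions, we can write $I=J\sqcup g^sJ\sqcup\dots\sqcup g^{(r-1)s}J$ with $J$ clopen and $r$ arbitrarily large. So $\nu(I)=r\nu(J)$ has arbitrarily large divisors, which contradicts $\nu(I)\ne0$.
\end{proof}

\begin{lem}\label{two}
Let $(Z,f)$ be spherical, and let $\pi:Z\to Q$ be a factor map with connected fibers onto an adding machine. Then $Z$ does not contain two distinct minimal sets which are adding machines.
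\end{lem}

\begin{proof}
Regard $f$ as a homeomorphism of $\Sp^2$, and suppose that $K$ and $K'$ are such sets. Fix a small $r<d(K,K')$. Take $0<\eta<r$ such that $d(x,y)\le\eta$ implies $d(fx,fy)<r$. Let $A$ be an element of a cyclic partition of $K$ into $n$ sets of diameter less than $\eta$. Put
$$g=f^n,\quad Q_0=\pi(A),\quad Z_0=\pi^{-1}(Q_0),\quad B=K'\cap Z_0.$$
Then $(Q_0,g)$ is an adding machine, and each fiber over $Q_0$ meets both $A$ and $B$.

Fix $a\in A$, and let $D_i$ be the closed disk of radius $\eta$ about $f^i(a)$. Both $f(D_i)$ and $D_{i+1}$ contain $f^{i+1}(A)$ in their interiors. Both lie inside the disk of radius $r$ about $f^{i+1}(a)$, which misses $K'$. So their oriented boundaries are homotopic in the complement of $f^{i+1}(A\cup B)$. It follows that $g$ preserves the free homotopy class of $c=\partial D_0$ in the connected surface $\Sp^2\setminus(A\cup B)$.

Let $S$ be the cover of this surface corresponding to $\langle c\rangle$. It is an open annulus. The map $g$ lifts to an orientation preserving homeomorphism of $S$ acting trivially on $H^1_c(S)\cong H_1(S)\cong\mathbb Z$. Let $W\subset S$ be the preimage of $Z_0\setminus(A\cup B)$, and let $e\in H^1_c(W)$ be the restriction of a generator.

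Let $I\subset Q_0$ be nonempty and clopen, and let $W_I$ be the part of $W$ over $I$. An essential loop of $S$ projects to a loop homotopic to a nonzero power of $c$. This loop separates each point of $A$ from each point of $B$, so it meets every fiber over $Q_0$. Thus $H_1(S\setminus W_I)\to H_1(S)$ is zero. By Poincar\'e duality $H^1_c(S\setminus W_I)\to H^1_c(S)$ is zero, so $e|_{W_I}$ has infinite order.

Now take $\emptyset\ne I\ne Q_0$. By Lemma \ref{divide}, $e_I=ke$ for some integer $k$. Restricting to $W_I$ gives $k=1$, while restricting to $W_{Q_0\setminus I}$ gives $k=0$.
\end{proof}

\begin{prop}\label{small}
Let $(Z,h)$ be a thin surface system, and let $K$ be a zero-dimensional minimal set which is stable in $Z$. Suppose that $a\in K$ lies in a nondegenerate component of $Z$. Then for every $\epsilon>0$ there is a periodic continuum $L\subset Z$ containing $a$ whose distinct iterates are disjoint and have diameter less than $\epsilon$.
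\end{prop}

\begin{proof}
Take $O_0,\dots,O_{n-1}$ as in Lemma \ref{stable}, with $a\in O_0$. We may assume $\epsilon$ so small that $(O_0,h^n)$ is spherical by Lemma \ref{extend}. Let $L$ be the component of $a$ in $O_0$. It is nondegenerate by boundary bumping, and we only need to show that it is periodic.

Let $Z'$ be the union of the components of $O_0$ which meet $K$. It is closed and $h^n$-invariant, and its space of components $Q$ is a factor of $(K\cap O_0,h^n)$. If $L$ is not periodic, then $Q$ and $K\cap O_0$ are adding machines. The $h^n$-orbit closure of a point of $L\setminus K$ maps onto $Q$. So it has infinitely many components, and by thinness it is an adding machine. This contradicts Lemma \ref{two}.
\end{proof}

\begin{prop}\label{minsets}
Every minimal set $K\ne M$ of $\phi$ is equicontinuous, and is a closed orbit, a solenoid or an irrational torus.
\end{prop}

\begin{proof}
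An eigenfunction gives $K$ a cross-section $\Sigma$ with constant return time on $Z=K\cap\Sigma$. So $(Z,h)$ is minimal and distal. A minimal set with an interior point is open, so $Z$ has empty interior in $\Sigma$ and $\dim Z\le1$.

If $\dim Z=0$, then $Z$ is finite or an adding machine by (D4). If $\dim Z=1$ and $Z$ has finitely many components, then by (D4) and \cite{JWZ08} each is a circle on which the return map is an irrational rotation. In these cases the conclusion follows by suspension.

It remains to exclude the case where $\dim Z=1$ and the space $Q$ of components is infinite. Then $Q$ is an adding machine, and $\pi:Z\to Q$ is not injective. By (D2), $\pi$ factors through a nontrivial isometric extension $Z_1\to Q$. Dividing by a small normal subgroup of its compact structure group, we may assume that this group is a Lie group. Then $Z_1\to Q$ is a bundle whose fiber is a closed manifold with more than one point. The fiber is connected, since it is an image of a component of $Z$, and by (D3) it is a circle. As $Q$ is a Cantor set, $Z_1\cong Q\times\T$.

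Let $\theta:Z\to\T$ be the resulting circle coordinate, and let $e\in H^1(Z)$ be its class. The degree $\pm1$ of the fiber maps of $Z_1$ is constant on the elements of a cyclic partition of $Q$, so $e$ is fixed by a power of $h$. By (D2), $\theta$ is open. Hence it has no real lift on a nonempty clopen subset of $Z$, since such a lift would attain a maximum. So $e$ is nonzero on every such subset.

A compact neighborhood of $Z$ has finite genus, so only finitely many components of $Z$ have no planar neighborhood. These form an invariant subset of $Q$, so there are none. By compactness there is $\eta>0$ such that the $\eta$-neighborhood of every component is planar. Since $\pi$ is open, its fibers vary continuously in the Hausdorff metric. Let $(O_i)$ be the preimage of a cyclic partition of $Q$ so fine that components in the same $O_i$ are $\delta$-close, where $\delta$ is much smaller than $\eta$. Fix a component in each $O_i$. Let $N_i$ be a subsurface between its $\delta$- and $2\delta$-neighborhoods, and let $U_i$ be its $\eta$-neighborhood. For small $\delta$, Lemma \ref{extend} shows that $(O_0,h^n)$ is spherical. Since $H^1(\Sp^2)=0$, Lemma \ref{divide} gives $e|_{O_0}=0$, a contradiction.
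\end{proof}

\begin{cor}\label{return}
Suppose that $\phi$ is not minimal and that a compact invariant set $Y$ has a cross-section $\Sigma$. Then the surface system $(Y\cap\Sigma,h)$ is rotational. Irrational tori in $Y$ meet $\Sigma$ in finite unions of circles, and the other minimal sets in $Y$ meet it in zero-dimensional sets.
\end{cor}

\begin{proof}
A minimal set $K\subset Y$ is a compact connected abelian group. So the function defining $\Sigma$ has the form $\theta=\chi+v$ on $K$, where $\chi$ is a character and $v$ is real. Here $\chi(\phi_tx)=\chi(x)+ct$ with $c>0$. The map $x\mapsto\phi_{v(x)/c}(x)$ matches the successive zeros of $\theta$ on each orbit with those of $\chi$. It therefore conjugates $(K\cap\Sigma,h)$ to the rotation $\phi_{1/c}$ on $\ker\chi$.
\end{proof}

In particular, an irrational torus is locally the product of an arc in a section with an interval of time. So it is locally flat, and by orientability it is bicollared.

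\section{Periodicity of thin systems on continua in the sphere}

When all points of $X$ are periodic, the following is the spherical case of Weaver's theorem \cite{We72}.

\begin{prop}\label{periodic}
Let $f$ be an orientation preserving homeomorphism of $\Sp^2$, and let $X$ be an invariant continuum such that $(X,f)$ is thin and not minimal. Then $f|_X$ has finite order. All points of $X$ have the same period, except for at most two fixed points.
\end{prop}

\begin{proof}
A minimal set with interior in $X$ would be clopen in $X$, so all minimal sets are nowhere dense. Let $E$ be the union of the zero-dimensional minimal sets which are stable in $X$. By Lemma \ref{stable} and thinness, $E$ is dense in $X$. In particular it contains infinitely many minimal sets.

Identify $\Sp^2$ with the Riemann sphere. The cross ratio
$$\kappa(a,b,c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}$$
is a continuous map from $\Omega=\{(a,b,c,d):\{a,b\}\cap\{c,d\}=\emptyset\}$ to $\mathbb C\setminus\{0\}$. Fix an isotopy from the identity to $f$, acting diagonally on $\Omega$. Let $u$ be the variation of $\frac1{2\pi}\arg\kappa$ along it, and put $\rho=\bar u$. By distality, orbit closures of points of $\Omega\cap X^4$ lie in $\Omega$. They are minimal and equicontinuous, so $\rho$ is defined on $\Omega\cap X^4$.
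\medskip

\noindent{\bf Claim A.} $\rho(a,b,c,d)=0$ for all distinct $a,b,c,d\in E$.
\medskip

Let $Q$ be the orbit closure of $(a,b,c)$, which is finite or an adding machine. If $K\subset X$ is a minimal union of circles, then $Q\times K$ is a finite union of minimal sets. So by Lemma \ref{wind}(2), $\rho$ takes countably many values on $\Omega\cap(Q\times X)$.

Fix $\epsilon>0$. By Lemma \ref{stable}(2), there is $\eta>0$ such that for $y\in X$ with $d(y,\{a,b\})\ge\epsilon$ we have $d(f^ny,\{f^na,f^nb\})\ge\eta$ for all $n$. So all these points $(a,b,c,y)$ lie in one compact invariant subset of $\Omega\cap(Q\times X)$, and Lemma \ref{wind}(1) applies to it. Hence, for $\alpha$ outside a countable set, the conditions $\rho(a,b,c,y)>\alpha$ and $\rho(a,b,c,y)<\alpha$ split $X\setminus\{a,b\}$ into two open sets. Since $\rho(a,b,c,c)=0$, we conclude that if $\rho(a,b,c,d)\ne0$, then $\{a,b\}$ separates $c$ from $d$ in $X$. As $\kappa(c,d,a,b)=\kappa(a,b,c,d)$, the set $\{c,d\}$ then also separates $a$ from $b$.

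We have
$$\kappa(a,b,c,d)\,\kappa(a,c,d,b)\,\kappa(a,d,b,c)=-1,$$
so the three corresponding values of $\rho$ add up to $0$. If the claim fails, then after relabeling the first two are nonzero. So each $x\in\{a,d\}$ is separated from each $y\in\{b,c\}$ by the remaining two points. Let $U_{xy}$ be clopen in the complement of those two points in $X$, with $x\in U_{xy}$ and $y\notin U_{xy}$. The set
$$U=\big((U_{ab}\cap U_{ac})\cup(U_{db}\cap U_{dc})\big)\setminus\{a,b,c,d\}$$
is clopen in $X\setminus\{a,b,c,d\}$. It contains punctured neighborhoods of $a$ and $d$, and it misses neighborhoods of $b$ and $c$. So $U\cup\{a,d\}$ is clopen in $X$. This contradiction proves Claim A.
\medskip

\noindent{\bf Claim B.} Let $C_1,\dots,C_k$, $k\ge3$, be disjoint nonseparating continua in $\Sp^2$ which are permuted by $f$, and each of which meets $E$. Then all cycles of this permutation have the same length, except for at most two of length $1$.
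\medskip

By (S1) we can choose $p_i\in C_i$ so that $P=\{p_1,\dots,p_k\}$ is invariant. Let $g$ be a positive power of $f$ preserving each $C_i$. Put $P_m=\{p_1,\dots,p_m\}$. We show by induction that $g$ is isotopic to the identity relative to $P_m$. For $m=k$ the claim then follows from (S2), since the orbits of a rotation have the stated lengths.

For $m=3$ the assertion holds because the pure mapping class group is trivial. Let $3\le m<k$, and let $(g_t)$ be an isotopy from the identity to $g$ relative to $P_m$. By the Birman exact sequence \cite{FM12}, it suffices to show that the loop $w(t)=g_t(p_{m+1})$ is null-homotopic in $\Sp^2\setminus P_m$. Suppose that it is not.
\medskip

{\bf Case 1.} $w$ is homotopic to a nonzero power of a loop around a puncture, say $p_1$. Then $\kappa(p_1,p_2,p_3,w(t))$ has nonzero winding number. This number does not depend on the isotopy of $\Sp^2$ used to move the four points, because $\pi_1({\rm Homeo}(\Sp^2))$ is finite. So $\rho(p_1,p_2,p_3,p_{m+1})\ne0$. The periodic continuum $C_1\times C_2\times C_3\times C_{m+1}$ lies in a product of four disjoint disks. By Lemma \ref{wind}(3), $\rho$ is constant on it. This contradicts Claim A.
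\medskip

{\bf Case 2.} $w$ is not homotopic to such a power. Take $S'\to\Sp^2$ as in (S3), branched at most over $P_m$. Take $\theta:S'\to\T$ with nonzero degree on a closed lift of a power of $w$. Lift $(g_t)$ to an isotopy from the identity of $S'$ to a homeomorphism $g'$, and let $v$ be the variation of $\theta$ along it. Then $\bar v\ne0$ at some point over $p_{m+1}$, while $\bar v=0$ at all points over $p_1$.

The preimage of $C_1$, and that of $C_{m+1}$, consists of finitely many $g'$-periodic continua, each lying in a disk. By Lemma \ref{wind}(3), $\bar v$ is constant on each of them. Let $X'$ be the preimage of $X$. Using (S4), we see that $\bar v$ is nonzero at some point of $X'$ and vanishes everywhere over $C_1$.

Every $g$-minimal set in $X$ is a point of $P_m$ or is disjoint from $P_m$, so $(X',g')$ is thin. By Lemma \ref{wind}(2), $\bar v$ is constant on each component of $X'$. By (S4), each component contains a point over $C_1$. So $\bar v=0$ on $X'$. This contradiction proves Claim B.
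\medskip

Let $a\in E$, and take $L\ni a$ as in Proposition \ref{small} with $\epsilon$ small. Fill each iterate of $L$ by adding all its complementary components except the large one. This gives small nonseparating continua which are cyclically permuted by $f$. Two distinct ones are disjoint or strictly nested, and periodicity excludes strict nesting. So the orbit closure of $a$ is covered by a cycle of arbitrarily small disjoint nonseparating continua, each meeting it.

Suppose that $a$ is not periodic. Fix disjoint such cycles for three other minimal sets in $E$, all missing the orbit closure of $a$. As $\epsilon\to0$, the length of the cycle for $a$ tends to infinity. But by Claim B it equals the length of one of the three fixed cycles. So all points of $E$ are periodic.

Now apply Claim B to finite invariant subsets of $E$. All points of $E$ have the same period $N$, except for at most two fixed points. Since $E$ is dense, $f^N$ is the identity on $X$. Then $E=X$, and the proposition follows.
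\end{proof}

We also need to compare periods on different components.

\begin{lem}\label{newman}
Let $(O,f)$ be a spherical system of finite order. Let $F_j$ be components of $O$ which converge in the Hausdorff metric to a nondegenerate continuum $F$ of fixed points. Then $F_j$ consists of fixed points for all large $j$.
\end{lem}

\begin{proof}
Regard $f$ as a homeomorphism of $\Sp^2$, with $f^N$ the identity on $O$. Around three distinct points of $F$ choose closed disks $D_1,D_2,D_3$ so small that the sets $D_i\cup f(D_i)$ lie in three disjoint open disks. For large $j$ and each $i$, the nondegenerate continuum $F_j$ has a nonempty open set of points whose whole orbits lie in the interior of $D_i$.

Suppose that such an $F_j$ is not pointwise fixed. If it contains a fixed point, then it is invariant; so by Proposition \ref{periodic} it contains at most two. Hence we can choose a nonfixed orbit $P_i$ in the interior of $D_i$ which meets $F_j$. Let $P=P_1\cup P_2\cup P_3$. Then $f$ preserves the isotopy class of each $\partial D_i$ in $\Sp^2\setminus P$. Put $W=\bigcup_n f^n(F_j)$. Each component of $W$ meets all three $P_i$, and $f^N$ fixes $W$ pointwise.

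Take very small round disks $B_p$ about the points $p\in P$. Then take a neighborhood $V$ of $W$ on which $f^N$ moves points much less than the radii of these disks. Consider arcs between distinct points $p,p'\in P$ which consist of a radius of $B_p$, an arc in $V$ outside the interiors of all the disks, and a radius of $B_{p'}$. Each such arc is isotopic to its image under $f^N$. Indeed, the middle part is moved by a short homotopy missing $P$, and each end stays in a disk containing only one point of $P$. Any two points of $P$ in the same component of $W$ are joined by a chain of such arcs.

Choose finitely many of these chains, one for each such pair, and add the three curves $\partial D_i$. The union of the geodesic representatives, together with $P$, is connected. So this family fills. By (S2), the class of $f^N$, and hence that of $f$, has finite order, and the class of $f$ is represented by a conformal rotation. This rotation preserves the three disjoint disks bounded by the geodesics homotopic to the $\partial D_i$. It thus has three fixed points and is the identity. This is impossible, since $f$ does not fix $P$ pointwise.
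\end{proof}

\section{Existence of a cross-section for a continuum of bounded period}

\begin{prop}\label{bounded}
Let $Y\subset M$ be an invariant continuum of bounded period. Then there is a continuous invariant function $\tau:Y\to(0,\infty)$ with $\phi_{\tau(y)}(y)=y$, which equals the least period on a dense set. If $Y\ne M$, then $Y$ has a cross-section.
\end{prop}

\begin{proof}
We may assume that $Y$ is not a single orbit. Let $y\in Y$, and take a cross-section $\Sigma$ for the orbit of $y$ which meets that orbit only in $y$. Since periods are bounded, a power of the return map $h$ is the identity near $y$ in $Y\cap\Sigma$. Take a small closed $h$-invariant neighborhood $O$ of $y$ in $Y\cap\Sigma$. Then $(O,h)$ has finite order and is spherical.

Every component of $O$ meets the frontier of $O$ in $Y\cap\Sigma$. Otherwise it would lie in a compact open subset of $Y\cap\Sigma$ contained in $O$, and the orbits through that subset would form a proper clopen subset of $Y$. So for $z$ in the interior of $O$, the component $F(z)$ of $z$ in $O$ is nondegenerate. By Proposition \ref{periodic}, all but finitely many of its points have the same $h$-period $m(z)$. Let $\tau(z)$ be the time taken by $m(z)$ returns of $z$.

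Thus $\tau(z)$ is the limit of the least periods under $\phi$ along any sequence of distinct points of $F(z)$ tending to $z$. Given another choice of $\Sigma$ and $O$ at a point of the orbit of $z$, the flow carries a small nondegenerate subcontinuum of $F(z)$ containing $z$ into the corresponding component. So $\tau$ is a well defined invariant function on $Y$. It satisfies $\phi_{\tau(z)}(z)=z$, and it is the least period on a dense set.

For continuity we show that $m$ is constant near $y$. Let $z_j\to y$. After passing to a subsequence, $m(z_j)=m'$ is constant and $F(z_j)$ converges to a continuum $F\subset F(y)$. It contains $y$ and meets the frontier of $O$, so it is nondegenerate. As $h^{m'}$ fixes $F$ pointwise, $m(y)$ divides $m'$. By Lemma \ref{newman} applied to $h^{m(y)}$, $m'$ divides $m(y)$. So $\tau$ is continuous, and $s\cdot y=\phi_{s\tau(y)}(y)$ defines an action of $\T$ on $Y$ without fixed points.

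Suppose $Y\ne M$. In Borel equivariant cohomology with rational coefficients we have the Gysin sequence
$$H^{k+1}(Y;\mathbb Q)\longrightarrow H^k_{\T}(Y)\overset{\cup\,\omega}{\longrightarrow}H^{k+2}_{\T}(Y),$$
where $\omega$ is the Euler class and the first map is integration along orbits. Since $Y$ is a proper closed subset of a connected $3$-manifold, the first group vanishes for $k\ge2$. So if $\omega\ne0$, then all powers of $\omega$ are nonzero. But $Y$ is covered by finitely many invariant open sets which map equivariantly onto orbits, and $\omega$ vanishes on each of them. Hence $\omega$ is nilpotent, and so $\omega=0$.

Taking $k=0$, we get a class in $H^1(Y;\mathbb Q)$ with integral $1$ along every loop $s\mapsto s\cdot y$. A positive multiple of it is represented by a map $\theta:Y\to\T$. Since $\tau$ is bounded, $\Delta_T\theta>0$ for large $T$.
\end{proof}

\section{Invariant continua containing countably many irrational tori}

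In this section $\phi$ is not minimal. We call an invariant continuum {\it thin} if it contains only countably many irrational tori. We call it {\it elementary} if it is a minimal set or has bounded period. By (D2) and Proposition \ref{bounded}, every elementary continuum other than $M$ has a cross-section. By Corollary \ref{return}, the return map of a thin continuum to a cross-section is a thin system.

\begin{lem}\label{finite}
Let $Y$ be a thin continuum which is not minimal and has a cross-section $\Sigma$. Then $Z=Y\cap\Sigma$ has finitely many components, and $h$ permutes them cyclically.
\end{lem}

\begin{proof}
The system on the space $Q$ of components is equicontinuous by (D1) and (D4). It has no nontrivial invariant clopen subset because $Y$ is connected. So it is minimal. Suppose that it is infinite. Every minimal set of $Z$ maps onto $Q$, and so is zero-dimensional. There are at least two of them, so all components of $Z$ are nondegenerate. Lemma \ref{stable} and Proposition \ref{small} now give a periodic point in $Q$, a contradiction.
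\end{proof}

\begin{lem}\label{near}
Every elementary continuum $Y_0\ne M$ has a neighborhood $U$ such that all thin continua $Y$ with $Y_0\subset Y\subset U$ are elementary.
\end{lem}

\begin{proof}
Take a cross-section $\Sigma$ for $Y_0$. If $U$ is small, it serves for $Y$ as well, and $Z=Y\cap\Sigma$ lies in any prescribed neighborhood of $Z_0=Y_0\cap\Sigma$. We may assume that $Y$ is not minimal. By Lemma \ref{finite}, it suffices to show that a positive power of $h$ is the identity on one component $X$ of $Z$.
\medskip

{\bf Case 1.} $Y_0$ is minimal. Then $Z_0$ is zero-dimensional or a finite union of circles, so it has a planar neighborhood. Choose $U$ so that $Z$ lies in it. Let $r$ be the period of $X$. The system $(X,h^r)$ is thin and not minimal, and it is spherical by Lemma \ref{extend}. Proposition \ref{periodic} applies.
\medskip

{\bf Case 2.} $Y_0$ is not minimal. Then some positive power $g$ of $h$ fixes $Z_0$ pointwise, and $Z_0$ has finitely many components. Give them disjoint subsurface neighborhoods, each of the least possible genus, and choose $U$ so that $Z$ lies in their interiors. Let $X_0$ be a component of $Z_0$, let $N$ be its neighborhood, and let $X\subset N$ be the component of $Z$ containing $X_0$. Then $g(X)=X$.

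Cap off the boundary circles of $N$ with disks to get a closed surface $S$. Every subsurface neighborhood of $X_0$ in $N$ has the same genus as $S$. So its complement in $S$ consists of disks, and its fundamental group maps onto $\pi_1(S)$. In particular, $g$ extends from a small subsurface neighborhood of $X$ to an orientation preserving homeomorphism of $S$. If $S$ is a sphere, we finish by Proposition \ref{periodic}.

Suppose that $S$ has positive genus, and fix $x_0\in X_0$. As $g$ is close to the identity near $X_0$, it acts trivially on $\pi_1(S,x_0)$. Take a homotopy $(g_t)$ from the identity to $g$ which fixes $x_0$. On any cover of $S$ we use the lift of this homotopy starting at the identity. Let $S'$ be a finite cover, let $\theta:S'\to\T$ be continuous, and let $u$ be the variation of $\theta$ along the lifted homotopy. The preimage $X'$ of $X$ is thin, and by (S4) each of its components contains a point over $x_0$. So Lemma \ref{wind}(2) gives
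\begin{equation}\label{zero}
\bar u=0\quad\text{on }X'.
\end{equation}

Let $K\subset X$ be $g$-minimal, and let $K^\sharp$ be its suspension, which is a circle, a solenoid or an irrational torus. Define $\Psi:K^\sharp\to S$ by $\Psi(x,t)=g_t(x)$. A solenoid is an inverse limit of circles. So in every case $\Psi$ is homotopic to $\psi\circ p$, where $p:K^\sharp\to T$ is a factor map onto a minimal linear flow on a circle or a $2$-torus.

Suppose $\psi_*\pi_1(T)\ne1$. By (S3) there are finite covers $T'$ and $S'$, a lift $\psi':T'\to S'$, and a map $\theta:S'\to\T$ such that $\theta\circ\psi'$ is essential. The linear flow on $T'$ is minimal, so $\theta\circ\psi'$ has nonzero mean winding along its orbits. A homotopy changes the variation along orbit segments by a bounded amount. This contradicts \eqref{zero}.

So $\Psi$ lifts to the universal cover $\mathbb R^2$ of $S$. Let $\tilde g$ be the endpoint of the lifted homotopy, which commutes with the deck group. Then the preimage of $K$ is a countable disjoint union of $\tilde g$-invariant copies of $(K,g)$.

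Let $X^*\subset\mathbb R^2\cup\{\infty\}$ be the preimage of $X$ together with $\infty$, and let $\tilde g$ fix $\infty$. Subsurface neighborhoods of $X$ have connected unbounded preimages, so $X^*$ is a nested intersection of continua. We have shown that $(X^*,\tilde g)$ is thin, and it is not minimal. By Proposition \ref{periodic} it has finite order, and hence so does $g|_X$.
\end{proof}

The next proposition is the main step. Its last paragraph, which spreads a bound on periods by means of a cross-section, follows the idea of Epstein \cite{Ep72}.

\begin{prop}\label{key}
Every thin continuum is elementary.
\end{prop}

\begin{proof}
Suppose not. The intersection of a chain of thin nonelementary continua is a thin continuum. Either it equals $M$ and belongs to the chain, or it is nonelementary by Lemma \ref{near}. By Zorn's lemma there is a thin nonelementary continuum $Y$ all of whose proper invariant subcontinua are elementary. Then every proper closed invariant subset of $Y$ has a cross-section, since each of its components has one.

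As $Y$ is not minimal, Lemma \ref{stable} gives nonempty invariant open subsets $O_1,O_2$ of $Y$ with disjoint closures. Let $y\in Y$, and choose $i$ with $y\notin\overline{O_i}$. The component of $y$ in $Y\setminus O_i$ is elementary. It meets the closed invariant set $\overline{O_i}$ without being contained in it. So it is not minimal, and it has bounded period. Hence all orbits in $Y$ are closed.

The set of points of least period at most $T$ is closed and invariant. By Baire's theorem, for some $T$ it has nonempty interior $V$ in $Y$. By Lemma \ref{stable} there is a nonempty invariant open set $O\subset Y$ with $\overline O\subset V$. Take $\theta:Y\setminus O\to\T$ whose derivative along the flow lies between two positive constants $c_0$ and $c_1$.

Let $C$ be a component of $Y\setminus O$. It has bounded period; let $\tau$ be given by Proposition \ref{bounded}. The variation of $\theta$ along $\phi_{[0,\tau(y)]}(y)$ is a continuous integer valued function on $C$, so it is a constant $n$. Since $C$ meets $\overline O$, the set $C\cap V$ is nonempty and open in $C$. It therefore contains a point where $\tau\le T$. So $n\le c_1T$, and $\tau\le c_1T/c_0$ on all of $C$. This bound does not depend on $C$. Hence $Y$ has bounded period, a contradiction.
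\end{proof}

\section{A decomposition of the manifold along irrational tori}

We now prove Theorem \ref{main}. The three cases are clearly exclusive, and we assume that $\phi$ is not minimal.

Let $x\in M$, and let $\mathcal F$ be a finite, possibly empty, family of irrational tori not containing $x$. Let $N_{\mathcal F}(x)$ be the closure of the component of $x$ in $M\setminus\bigcup\mathcal F$. It is a connected invariant submanifold bounded by irrational tori. These sets decrease as $\mathcal F$ grows, so
$$X(x)=\bigcap_{\mathcal F}N_{\mathcal F}(x)$$
is an invariant continuum, and each of its neighborhoods contains some $N_{\mathcal F}(x)$.
\medskip

\noindent{\bf Claim A.} $X(x)$ is elementary.

\begin{proof}[Proof of Claim A]
By Proposition \ref{key} it suffices to show that $X(x)$ is thin. Otherwise it contains uncountably many irrational tori which miss $x$ and have the same class in $H_2(M;\mathbb Z/2)$. Group them into uncountably many disjoint pairs. Each pair $T\cup T'$ is the common frontier of two complementary open sets. The one not containing $x$ misses $N_{\{T,T'\}}(x)$, and hence misses $X(x)$. Any of its components is a component of $M\setminus X(x)$ with nonempty frontier contained in $T\cup T'$. So the open set $M\setminus X(x)$ has uncountably many components, which is impossible.
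\end{proof}

If $X(x)=M$ for some $x$, then $M$ has bounded period, and Proposition \ref{bounded} gives case (2). Assume from now on that all $X(x)$ are proper.
\medskip

\noindent{\bf Claim B.} The sets $X(x)$ form an upper semi-continuous decomposition of $M$, and each $N_{\mathcal F}(x)$ is a neighborhood of $X(x)$.

\begin{proof}[Proof of Claim B]
If $X(x)$ meets an irrational torus, then it contains that torus, and by Claim A it equals it. So $X(x)$ misses every irrational torus not containing $x$. It therefore lies in the component of $x$ in $M\setminus\bigcup\mathcal F$ for each admissible $\mathcal F$. It also follows that every $y\in X(x)$ has the same admissible families as $x$, and that $X(y)=X(x)$. These components form a basis of saturated open neighborhoods of $X(x)$.
\end{proof}

By Claim A and Proposition \ref{minsets}, the elements of the decomposition are of the stated types. Each $X(x)$ has a cross-section, and hence so does some $N_{\mathcal F}(x)$. By compactness we can choose finitely many pairs $(x_i,\mathcal F_i)$ such that each $N_{\mathcal F_i}(x_i)$ has a cross-section and the components of $x_i$ in $M\setminus\bigcup\mathcal F_i$ cover $M$.

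Let $\mathcal F$ be any nonempty finite family of irrational tori containing all the $\mathcal F_i$. The closure of each component of $M\setminus\bigcup\mathcal F$ lies in some $N_{\mathcal F_i}(x_i)$. By Corollary \ref{return}, the corresponding section meets the adjacent tori in finitely many circles. So each piece obtained by cutting $M$ along $\mathcal F$ has a compact surface with boundary as a global cross-section. The components of this surface are cyclically permuted, and the piece is the mapping torus of the return map to one of them. This return map is rotational, hence distal. Theorem \ref{main} is proved.

\section{Graph manifolds and the number of closed orbits}

We use Fuller's theorem \cite{Ful53}: a homeomorphism of a compact polyhedron with nonzero Euler characteristic has a periodic point.

\begin{lem}\label{minimal}
If $\phi$ is minimal, then $M$ is a torus bundle whose monodromy has trace $2$.
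\end{lem}

\begin{proof}
An eigenfunction gives a global cross-section. So $M$ is the mapping torus of an orientation preserving homeomorphism, without periodic points, of a closed connected surface. By Fuller's theorem this surface is a torus. The Lefschetz number is $2$ minus the trace, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Apply Theorem \ref{main}. In case (1), $M$ is a torus bundle by Lemma \ref{minimal}. In case (2) it is Seifert fibered \cite{Ra68}. In case (3) each piece is the mapping torus of a surface homeomorphism of zero entropy. Its Nielsen--Thurston form therefore has no pseudo-Anosov component \cite{FLP}. The tori over the reducing curves cut the piece into mapping tori of periodic maps, and these are Seifert fibered. So in all cases $M$ is a graph manifold. Graph manifolds have zero simplicial volume and hence are not hyperbolic \cite{So81}.

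Conversely, let $M$ be a graph manifold. The orientable circle bundle over the M\"obius band also has a Seifert fibration over a disk. So after further cutting, all pieces have orientable bases, and they carry smooth circle actions without fixed points. Insert a copy of $\T^2\times[0,1]$ along each cutting torus, with coordinates in which the two adjacent actions are generated by constant vectors $v_0,v_1\in\mathbb R^2\setminus\{0\}$. Join these by a smooth path $v_s$ in $\mathbb R^2\setminus\{0\}$ which is constant near its ends, and use the vector field $v_s$ on $\T^2\times\{s\}$. Every orbit closure of the resulting smooth flow is a circle or an irrational torus, so the flow is distal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seifert}]
Suppose that $\phi$ has finitely many closed orbits. Then case (2) of Theorem \ref{main} does not occur, and case (1) is covered by Lemma \ref{minimal}. Assume case (3), with the notation of Section 7.

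Suppose that some $X(x)$ is a solenoid. Take a cross-section $\Sigma$ for it, and a small neighborhood $N=N_{\mathcal F}(x)$. The components of $N\cap\Sigma$ are finitely many small subsurfaces permuted by $h$. Filling their holes gives periodic closed disks. By Brouwer's fixed point theorem there are closed orbits in every neighborhood of the solenoid, a contradiction. So each $X(x)$ is an irrational torus or a single closed orbit.

If $X(x)$ is a closed orbit, choose $\Sigma$ meeting it once. For small $N$, the surface $N\cap\Sigma$ is connected and lies in a small disk. A hole in it would be periodic and would give another closed orbit nearby. So for small $N$ it is a disk, and $N$ is a solid torus. Choose disjoint such solid tori around all closed orbits, and add their boundaries to the family along which $M$ was cut.

A piece outside these solid tori is the mapping torus of an orientation preserving homeomorphism $g$, without periodic points, of a compact connected surface with boundary. By Fuller's theorem the surface is an annulus. By the Lefschetz theorem $g$ acts trivially on its homology. So the piece is $\T^2\times[0,1]$. As $M$ is connected, these pieces and the solid tori form either a chain with a solid torus at each end, or a cycle with no solid torus. In the first case there are exactly two closed orbits and $M$ is as in (1).

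In the second case there is no closed orbit and $M$ is a torus bundle. All $X(x)$ are irrational tori. Each is isotopic to the fiber, since it can be added to the cutting family. The decomposition is upper semi-continuous, and orbit closures always vary lower semi-continuously, so it is continuous.

The minimal sets of each annulus map $g$ are finite unions of circles. These circles are essential by Brouwer's theorem, so the rotation number of every point is irrational. By Lemma \ref{wind}(1), applied to rational $\alpha$, the rotation number is constant on the annulus. Hence all orbits in a piece have the same asymptotic direction in $H_1(\T^2;\mathbb R)$. Going around the cycle, we see that the monodromy $A\in{\rm SL}(2,\mathbb Z)$ preserves a ray. So it has a positive eigenvalue, and ${\rm tr}\,A\ge2$.

It remains to give examples. If ${\rm tr}\,A=2$, the bundle is the mapping torus of $(x,y)\mapsto(x+\alpha,y+kx)$ for some integer $k$. For irrational $\alpha$, the suspension flow is distal and has no closed orbit. If ${\rm tr}\,A>2$, let $Av=\lambda v$ with $\lambda>0$; the vector $v$ has irrational slope. The vector field equal to $\lambda^{-s}v$ on $\T^2\times\{s\}$ descends to the quotient of $\T^2\times\mathbb R$ by $(z,s+1)\sim(Az,s)$. Every fiber is an irrational torus, so this flow is distal and has no closed orbit.
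\end{proof}

\end{document}
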